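# Phase separation in the quantum spin-$q$ *t*-*J* model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelucci and Sorella found phase separation in the spin-$q$ *t*-*J* model by minimizing a Hartree-Fock functional numerically at $q=\infty$. We prove phase separation for the interacting quantum model at finite $q$. On the square lattice, for every sufficiently large $q$, we determine the exact threshold for complete separation and show that partial separation persists below it. The same threshold formula holds for every spin, including $q=\frac12$, in sufficiently high dimension $d$. For all $q$ and all $d\ge2$, the condition $J\ge Ct\,d^{-1/6}$ implies that the undoped antiferromagnet coexists with a phase of density at most $\exp(-cdJ^2/t^2)$. Thus the ordinary *t*-*J* model phase separates at any fixed $J/t>0$ once $d$ is large.

## I. INTRODUCTION

A basic question about a doped antiferromagnet is whether it expels its holes. Emery, Kivelson and Lin [1] proposed that in the *t*-*J* model it does so at every coupling, and a $1/N$ expansion also gave phase separation [2]. Numerical work on the square lattice has disagreed about small $J/t$ [3,4]. At low electron density it places the onset of complete separation at $J=3.4367t$ [5].

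Two limits simplify the problem. Angelucci and Sorella [6] gave the electrons spin $q$ and studied $q=\infty$ in the Hartree-Fock approximation. Their numerical minima agree with a Maxwell construction between the Néel state and a polarized Fermi gas. With the Néel energy $-J/2$ per bond, this phase boundary reaches zero electron density at $J=4t$. Carlson, Kivelson, Nussinov and Emery [7] later expanded in $1/d$. They predicted coexistence with a very dilute gas for $J<4t$, and with the vacuum for $J>4t$, assuming that no better candidate state had been overlooked.

There are rigorous results for related models. Separation from the undoped state is excluded in the two-dimensional infinite-$U$ Hubbard model [8], and segregation is proved in the Falicov-Kimball model [9], where one species is static. In the *t*-*J* model the interface moves, and neither coexisting phase is exactly solvable.

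Here we prove the predictions of Refs. [6,7] in the following ranges. Let $e(\rho)$ be the ground-state energy per site on $\mathbb Z^d$ at electron density $\rho$. Let $\rho_c$ be the smallest density such that $e$ is affine on $[\rho_c,1]$. Phase separation means $\rho_c<1$, and it is *complete* if $\rho_c=0$. Let $J_*$ be the coupling at which the Heisenberg energy $e(1)$ equals the band bottom $-2dt$. It satisfies
$$\frac{4t}{1+1/(4qd)}\le J_*\le4t .\tag{1.1}$$
There are absolute positive constants $q_0,d_0,C_0,c_0$ such that:

*i*) If $d=2$ and $q\ge q_0$, or if $d\ge d_0$ and $q\ge\frac12$, separation is complete **if and only if** $J\ge J_*$.

*ii*) If $d=2$ and $q\ge q_0$, then $\rho_c\to0$ as $J\uparrow J_*$, uniformly in $q$. In particular, $0<\rho_c<1$ on an interval of couplings below $J_*$.

*iii*) For all $d\ge2$ and $q\ge\frac12$,
$$J\ge C_0\,t\,d^{-1/6}\quad\Longrightarrow\quad\rho_c\le\exp(-c_0\,dJ^2/t^2).\tag{1.2}$$

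We know of no published proof of any of these statements.

Section II introduces the model and bounds the energy of an antiferromagnet with vacancies. Section III gives a criterion for phase separation that does not require solving the dilute phase. Section IV treats the square lattice. Section V bounds the kinetic energy of holes, and Sec. VI applies this bound to arbitrary spin. Section VII discusses what remains open.

## II. THE MODEL AND THE DILUTED ANTIFERROMAGNET

Set $t=1$, $z=2d$ and $\kappa=1/(qz)$. We work on a large torus of even side with $V$ sites. Bonds are denoted $b=ij$, and $\partial A$ is the set of bonds with exactly one end in $A$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

Each site carries two bosons $a_{i\alpha}$ and a fermion $f_i$, with total number $2q$. An electron ($f_i^\dagger f_i=0$) has spin $q$, and a hole has spin $q-\frac12$. With spinor indices contracted, put
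$$c_{i\alpha}=(2q)^{-1/2}f_i^\dagger a_{i\alpha},\qquad n_i=c_i^\dagger c_i=1-h_i,\qquad \mathbf s_i=c_i^\dagger\boldsymbol\sigma c_i .$$
Thus $\mathbf s_i$ is the spin divided by $q$ on an electron, and is zero on a hole. The hamiltonian is
$$H=K+H_J=-\sum_{b}(c_i^\dagger c_j+c_j^\dagger c_i)+\frac J4\sum_b(\mathbf s_i\cdot\mathbf s_j-n_in_j).\tag{2.1}$$
This is Eq. (3.13) of Ref. [6] divided by $2q$, with $J=J_0$ and up to the immaterial sign of $t$. For $q=\frac12$ it is the ordinary *t*-*J* model.

Let $e_V(\rho)$ be the least energy per site among mixed states with $\langle N\rangle=\rho V$, where $N=\sum n_i$. It is convex and converges to $e(\rho)$.

We first record some elementary bounds. Odd operators on different sites anticommute, and $\sum_\alpha c_{i\alpha}c_{i\alpha}^\dagger=(1+\frac1{2q})h_i$. Hence $B=\sum_j\phi_jc_j$ satisfies
$$\sum_\alpha\{B_\alpha^\dagger,B_\alpha\}\le2\sum_j|\phi_j|^2.\tag{2.2}$$
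In particular, an orbital holds at most two electrons. In the same way, a sum of $z$ bounded odd operators on distinct sites has norm $O(\sqrt z)$. The Schwarz inequality gives
$$k_b:=(n_i-n_j)^2-c_i^\dagger c_j-c_j^\dagger c_i\ge0 .\tag{2.3}$$
If $B$ is the sum of $c_j$ over $p$ neighbors of $i$, then $|\langle c_i^\dagger B\rangle|^2\le2p\langle n_i\rangle\langle h_i\rangle$. Therefore
$$c_i^\dagger B+B^\dagger c_i\le\sqrt{2p},\qquad c_i^\dagger B+B^\dagger c_i\le\sqrt z\,h_i+2p/\sqrt z .\tag{2.4}$$

Addition of angular momenta gives $-1-1/q\le\mathbf s_i\cdot\mathbf s_j\le1$, so each exchange term is at least $-Jn_in_j$. It also gives Anderson's bound [10]:
$$0\le g_i:=1+\kappa+\mathbf s_i\cdot\mathbf F_i\le3,\qquad\mathbf F_i=z^{-1}\sum_{j\sim i}\mathbf s_j .\tag{2.5}$$
Let $\beta$ be the ground-state value of $\mathbf s_i\cdot\mathbf s_j$ on the filled torus. The Néel state and Eq. (2.5) show that $-1-\kappa\le\beta\le-1$. Thus
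$$E_H:=-e_V(1)=Jd(1-\beta)/4,\qquad J_*=8/(1-\beta),$$
which proves Eq. (1.1). We use the finite-volume values of these constants until the limit $V\to\infty$ is taken. Convexity implies $e_V(\rho)\le-E_H\rho$.

We need a lower bound that contains the exact $\beta$. For all weights $\theta_i\ge0$ on the filled torus,
$$\sum_b\theta_i\theta_j\,\mathbf s_i\cdot\mathbf s_j\ge d\beta\sum_i\theta_i^2 .\tag{2.6}$$
This is a chessboard estimate [11]; see Ref. [12] for such estimates with annealed vacancies.

To derive it, rotate one sublattice by $\pi$ about the second spin axis. The couplings across a plane bisecting bonds become sums of terms $-(\theta_iO_i)(\theta_jO_j)$ with real matrices $O$. The reflection inequality [11] states that the lowest eigenvalue is then at least the mean of those for the two reflected weight patterns. The same holds after subtracting the right side of Eq. (2.6). Among patterns with values in $\{\theta_i\}$, take a minimizer of this difference with the fewest unequal bonds. Both of its reflections are minimizers. If the plane cuts an unequal bond, one reflection has fewer such bonds. So the minimizer is constant, and the difference is zero.

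Now fix the set $A$ of electrons, and let $0\le\theta\le1$ vanish off $A$. Equation (2.6) becomes
$$Y:=\sum_{b\subset A}(\mathbf s_i\cdot\mathbf s_j-\beta)\ge\sum_{b\subset A}(1-\theta_i\theta_j)(\mathbf s_i\cdot\mathbf s_j-\beta)-\frac{|\beta|}2\sum_b(\theta_i-\theta_j)^2 .\tag{2.7}$$
The set $A$ contains $d|A|-|\partial A|/2$ bonds. Choosing $\theta=1_A$ therefore gives
$$X:=H_J+E_HN=\frac J4\Big[Y+\frac{1-\beta}2|\partial A|\Big]\ge\frac J8|\partial A| .\tag{2.8}$$

Let $m_j$ be the number of neighbors of $j$ outside $A$. Choose instead $\theta_j=1-\sqrt{m_j/z}$ on the electrons of one sublattice, and $\theta_j=1$ on the other electrons. Summing over the former, we get
$$\frac{4X}J\ge\sum_j\Big[\sqrt{m_j/z}\,(zg_j-1/q-m_j)-m_j\Big]\ge\sqrt z\sum_j\sqrt{m_j}\,g_j-4|\partial A| .$$
Adding the two sublattices and using Eq. (2.8), we obtain
$$\sum_{j\in A}\sqrt{m_j}\,g_j\le\frac{72X}{J\sqrt z}.\tag{2.9}$$

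One direction of *i*) is immediate. A polarized Fermi sea has energy $-z\rho+o(\rho)$ per site, which is below $-E_H\rho$ at small $\rho$ when $J<J_*$. For the other direction it suffices to show
$$H_*+zN\ge-o(V),\tag{2.10}$$
where $H_*$ is $H$ at $J=J_*$. Indeed, increasing $J$ adds a positive multiple of $X$ to $H+E_HN$.

## III. A CRITERION FOR PHASE SEPARATION

We shall locate the dense regions by a weak measurement and replace them with an independent copy of the ground state. Even a homogeneous gas contains small dense droplets, so only large regions will be measured.

Fix $\rho\in(0,1)$. Take a minimizing state $\varrho$, averaged over lattice symmetries, spin rotations and global gauge transformations. Let $\mu$ be a slope of $e_V$ at $\rho$, and put $\omega=e_V(\rho)-\mu\rho$. Then $H-\mu N\ge\omega V$. Testing with the empty and filled states gives
$$\omega\le0,\qquad\Delta:=-E_H-\mu-\omega\ge0 .$$
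If $\Delta\to0$ as $V\to\infty$, the supporting line at $\rho$ reaches $e(1)$. Then $\rho_c\le\rho$.

Divide the torus into cubic cells of $v$ sites. Choose an adjacency relation of degree at most $2z$ that includes cells sharing a face. Given the electron set $A$, mark each cell $x$ independently with probability $\sin^2\vartheta_x(A)$. Write $\nabla_b\vartheta_x$ for the change in the angle when the occupations at the ends of $b$ are exchanged. We assume that each bond can influence only a fixed set of at most $2z$ cells.

Put $R=5z^2$. Let $D_m$ be the union of the marked clusters that have at least $R^m$ cells. Boundaries $\partial D_m$ are counted on the lattice of cells. The symbol $\mathbb E$ averages over $A$ in the state $\varrho$, over the marks, and over any further randomness.

We measure $D_m$ with the diagonal Kraus operators $M_D=\mathbb P(D_m=D\,|\,A)^{1/2}$. We claim that the resulting mean increase of energy satisfies
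$$\delta_m\le\frac12\sum_{b,x}\mathbb E\big[(\nabla_b\vartheta_x)^2\,1_{Q_{bx}}\big].\tag{3.1}$$
Here $Q_{bx}$ is an event that, given $A$, is independent of the mark at $x$. For $m\ge1$ it implies that $x$ is adjacent to a cell of $D_{m-1}$. For $m=0$ it is the sure event.

The proof combines a localization formula of IMS type with an exploration argument of the kind used in Ref. [13]. Only the hopping changes. Its block between $A$ and the exchanged configuration $A'$ is multiplied by the overlap $\sum_DM_D(A)M_D(A')\le1$.

First reveal the marks that $b$ cannot influence. Call a cluster of these marked cells a seed if it has at least $R^{m-1}$ cells. Then grow the seeds to their full clusters, querying adjacent unrevealed cells one at a time. Let $Q_{bx}$ be the event that $x$ is queried. For $m=0$, simply query every remaining cell.

Deleting $2z$ cells splits a cluster into at most $4z^2$ pieces. Hence every cluster of size at least $R^m$ contains a seed, and the exploration determines $D_m$. By the Schwarz inequality, the overlap for $D_m$ is at least the overlap for the whole exploration record. A query at $x$ multiplies the overlap of its branch by $\cos\nabla_b\vartheta_x$. The total loss is therefore at most
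$$\frac12\sum_x(\nabla_b\vartheta_x)^2\big[\mathbb P(Q_{bx}|A)\,\mathbb P(Q_{bx}|A')\big]^{1/2}.$$
The hopping block has expectation at most $[\mathbb P(A)\mathbb P(A')]^{1/2}$ in modulus. Bounding geometric means by arithmetic means gives Eq. (3.1).

After obtaining the outcome $D$, choose a set of sites $U\supset D$, using only $D$ and independent randomness. Replace the state on $U$ by the restriction of $\varrho$ to $U$. The inserted state contributes $\omega|U|-e_V(\rho)|\partial U|/z$ to $H-\mu N$. By its gauge and spin symmetry, the bonds of $\partial U$ have nonpositive energy.

Let $H^U$ be the sum of the bond terms that meet $U$, and let $\langle\cdot\rangle_D$ denote the state after the measurement. The new state cannot have $\langle H-\mu N\rangle<\omega V$. Since $\omega(N_U-|U|)\ge0$, it follows that
$$\Delta\,\mathbb E|A\cap D_m|+\mathbb E\Big[\langle H^U+E_HN_U\rangle_{D_m}-\frac{|e_V(\rho)|}z|\partial U|\Big]\le\delta_m .\tag{3.2}$$

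We can now state the criterion. *Let $I(A,D)\ge|\partial D|$ and $I_m=\mathbb E\,I(A,D_m)$. Suppose that for some $\lambda>0$ independent of $V$,*
$$\Delta\,\mathbb E|A\cap D_m|+\lambda I_m\le\lambda I_{m-1}/18\qquad(m\ge1),\tag{3.3}$$
$$\mathbb E|A\setminus D_0|+18vI_0/z\le\tfrac34\rho V .\tag{3.4}$$
*Then $\rho_c\le\rho$.*

To prove this, note that $I_m\le18^{-m}I_0$. For fixed $m$ and large $V$, the clusters of $D_m\setminus D_{m+1}$ embed in $\mathbb Z^d$. The isoperimetric inequality $|\partial S|\ge z|S|^{1-1/d}$ and the bound $R^{1/d}\le9$ show that they contain at most $9^{m+1}|\partial D_m|/z$ cells. Summing over scales, $D_0\setminus D_m$ has on average at most $18vI_0/z$ sites.

Equation (3.4) now gives $\mathbb E|A\cap D_m|\ge\rho V/4$. Equation (3.3) then gives $\Delta\le4\lambda\,18^{-m}I_0/(\rho V)$, and $I_0/V$ is bounded by Eq. (3.4). Letting $V\to\infty$ and then $m\to\infty$ proves the criterion.

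## IV. LARGE SPIN ON THE SQUARE LATTICE

Let $d=2$. Call a plaquette *mixed* if it holds two or three electrons, and let $N_{\rm mix}$ be the number of mixed plaquettes. For large $q$, on the mixed subspace of a plaquette $p$,
$$P_p:=\sum_{b\in p}\big[k_b+n_in_j(1+\mathbf s_i\cdot\mathbf s_j)\big]\ge c .\tag{4.1}$$

We prove this with coherent states [14]. Represent the boson states by homogeneous polynomials on the unit sphere $\zeta\in\mathbb C^2$. Under this isometry, $c_\alpha^\dagger$ is the compression of $(1+\frac1{2q})^{1/2}\zeta_\alpha f$. Likewise $\mathbf s$ is the compression of $(1+\frac1q)n$ times the unit vector associated with $\zeta$. Thus, up to $O(1/q)$, the operator $P_p$ is the compression of
$$\sum_{b\in p}\big[(n_i-n_j)^2-(G_bf_if_j^\dagger+{\rm h.c.})+2|G_b|^2n_in_j\big],\qquad G_b=\sum_\alpha\zeta_{i\alpha}\bar\zeta_{j\alpha}.$$

Each term is nonnegative. Suppose that, for some $\zeta$, a null vector has nonzero amplitude on a configuration with $n_i\ne n_j$. Then $|G_b|=1$, and the exchanged configuration also has nonzero amplitude. Repeating this, all configurations with that electron number occur and all $|G_b|=1$. One of them has adjacent electrons and hence positive energy, a contradiction. Compactness in $\zeta$ proves Eq. (4.1).

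Let $Z$ be the set of corners of mixed plaquettes. In Eq. (2.7), put $\theta_i=0$ on holes and on isolated electrons. On all other sites use the logarithmic cutoff
$$\theta_i=\min\{1,\ \ln[1+{\rm dist}(i,Z)]/\ln\ell\}.$$
If $\theta_i>0$, one plaquette at $i$ is full, and therefore all four are. So on each bond either both weights vanish or both obey this formula. Consequently $\sum_b(\theta_i-\theta_j)^2\le CN_{\rm mix}/\ln\ell$.

At most $C\ell^2N_{\rm mix}$ bonds of $A$ have $\theta_i\theta_j<1$. Using $\beta\le-1$ and $1+\mathbf s_i\cdot\mathbf s_j\ge-1/q$, we get
$$Y\ge\frac12\sum_{p\ {\rm mixed}}\sum_{b\in p}n_in_j\Big(1+\frac1q+\mathbf s_i\cdot\mathbf s_j\Big)-C\Big(\frac1{\ln\ell}+\frac{\ell^2}q\Big)N_{\rm mix}.$$
By Eq. (2.8), $H_*+4N=\sum_bk_b+J_*Y/4$, where $\frac12\le J_*/4\le1$. Use half of $\sum k_b$ in Eq. (4.1). Choosing first $\ell$ and then $q_0$ large, we find
$$H_*+4N\ge\frac12\sum_bk_b+cN_{\rm mix}\qquad(q\ge q_0).\tag{4.2}$$
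This proves *i*) on the square lattice.

For *ii*) we also need the Fermi pressure. Divide the lattice into $r\times r$ blocks $Q$. The operator $\sum_{b\subset Q}(k_b+2n_in_j)$ is the second-quantized Neumann laplacian of $Q$. Its one-particle gap exceeds $r^{-2}$, so by Eq. (2.2) it is at least $r^{-2}(N_Q-2)_+$.

A block that contains adjacent electrons and is not full contains a mixed plaquette. On such a block, $2\sum n_in_j$ is at most $4r^2$ times its number of mixed plaquettes. Hence Eq. (4.2) implies
$$H_*+4N\ge c\,\Pi,\qquad\Pi=N_{\rm mix}+r^{-4}\sum_{Q\ {\rm not\ full}}(N_Q-2)_+ .\tag{4.3}$$

Fix a small density $\rho=3\varepsilon$ and an integer $r$ with $r^2\ge8/\varepsilon$. In Sec. III take $L\times L$ cells, where $L$ is a large multiple of $r$ dividing the side of the torus. Cells that touch at a side or a corner are adjacent. As the density of a cell rises from $\varepsilon$ to $2\varepsilon$, let $\vartheta_x$ rise linearly from $0$ to $\pi/2$, and keep it constant outside this interval. Marked cells then have density above $\varepsilon$, and unmarked cells have density below $2\varepsilon$.

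Let $n(D)$ count the cells of $D$ that are not full, and set $I=n(D)+|\partial D|$. We claim that
$$\Pi\ge c\big[r^{-4}n(D)+\sqrt\varepsilon L\,|\partial D|\big].\tag{4.4}$$
A marked cell that is not full either contains a mixed plaquette or has no adjacent electrons. In the latter case it has a nonfull block with more than eight electrons. This gives the first term.

For the second term, consider a cell of density above $\varepsilon$ that shares a side with one of density below $2\varepsilon$. If at least $\varepsilon L^2/2$ electrons of the first cell lie in nonfull blocks, they contribute at least $r^{-4}\varepsilon L^2/4$. This exceeds $\sqrt\varepsilon L$ for large $L$.

Otherwise the rectangle formed by the two cells has at least $\varepsilon L^2/8$ full plaquettes, and it has at least $L^2/2$ nonfull ones. By the relative isoperimetric inequality for a rectangle, at least $c\sqrt\varepsilon L$ edges separate the two kinds. A nonfull plaquette sharing an edge with a full one is mixed. Each contribution to $\Pi$ has been counted a bounded number of times, so Eq. (4.4) follows.

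Write $s=J/J_*\in[\frac12,1)$, so that
$$H+E_HN=s(H_*+4N)+(1-s)K .\tag{4.5}$$
Let $U$ consist of the sites within maximum-norm distance $\xi$ of $D$, with $\xi$ uniform on $\{1,\dots,L-1\}$. The bonds of $\partial U$ lie in at most $C|\partial D|$ unmarked cells, and each bond occurs for at most one $\xi$. Their mean energy is therefore at least $-C\varepsilon L|\partial D|$. The last term on the left of Eq. (3.2) obeys the same bound, because $|e_V(\rho)|\le8\rho$.

For the terms inside $U$, empty the complement of $U$ and apply Eqs. (4.3)–(4.5). This preserves the density conditions used in Eq. (4.4). By Eq. (2.3), $-\langle K\rangle$ is at most four times the number of holes in $U$, hence at most $CL^2I$. The second expectation in Eq. (3.2) is thus at least
$$\mathbb E\big[cr^{-4}n(D_m)+(c\sqrt\varepsilon-C\varepsilon)L|\partial D_m|\big]-C(1-s)L^2I_m .$$

Each cell is influenced by $4L$ bonds, with $|\nabla_b\vartheta_x|\le C/(\varepsilon L^2)$. The change is zero for a full cell. Equation (3.1) therefore gives
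$$\delta_m\le C\varepsilon^{-2}L^{-3}I_{m-1}.$$
Choose $\varepsilon$ small, then $L$ large, and then $1-s$ small. This yields Eq. (3.3) with $\lambda=cr^{-4}$.

Finally, $\langle H+E_HN\rangle\le0$ in the state $\varrho$. Equations (4.3)–(4.5) then give $I_0\le Cr^4(1-s)V$. Also $|A\setminus D_0|\le\frac23\rho V$. So Eq. (3.4) holds when $1-s$ is small enough. None of these choices depends on $q\ge q_0$, and *ii*) is proved.

## V. HOLE MOTION IN THE ANTIFERROMAGNET

We now allow any $q$ and any $d\ge2$. A hole in a ferromagnet can gain kinetic energy $z$. In an antiferromagnet a hop misplaces a spin, and the gain is smaller.

Fix a set of sites $D$. In this section all operators are restricted to $D$, the set $A$ consists of the electrons in $D$, and $N_h=|D\setminus A|$. We shall prove
$$-K_D\le Cz^{-1/6}\big(X_D/J+zN_h+|\partial D|\big).\tag{5.1}$$

The first step shows that the neighbors of a site are nearly parallel unless they are frustrated:
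$$z(1-\mathbf F_i^2)\le C\Big(1+\sum_{j\sim i}g_j\Big).\tag{5.2}$$
Fix $A$ and a state. Measure the electron spins on the sublattice of $i$ in coherent states. Multiplying the outcomes by $1+1/q$ gives vectors $\boldsymbol\Omega_y$ that reproduce all spin correlations between distinct sites [14]. Put $\boldsymbol\Omega_y=0$ off $A$.

For $j\sim i$, let $\mathbf u_j$ be the conditional expectation of $\mathbf s_j$, and let $\mathbf v_j=z^{-1}\sum_{y\sim j}\boldsymbol\Omega_y$. With $\mathsf E$ the average over outcomes, $|\mathbf u_j|\le1$ and $\mathsf E\mathbf v_j^2\le1+9/z$. Therefore all three terms in
$$\mathsf E|\mathbf u_j+\mathbf v_j|^2+\mathsf E(1-\mathbf u_j^2)+(1+9/z-\mathsf E\mathbf v_j^2)\le2\langle g_j\rangle+9/z=:\eta_j\tag{5.3}$$
are nonnegative.

Put $\Gamma_{yy'}=\langle1-\mathbf s_y\cdot\mathbf s_{y'}\rangle$ for $y\ne y'$, and $\Gamma_{yy}=1-1_A(y)$. These numbers satisfy
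$$\Gamma_{yy'}\le2\Gamma_{yw}+2\Gamma_{wy'}.$$
For three distinct electrons this inequality is known [15]. It follows by splitting each spin into spins $\frac12$ and using $1-(13)\le2[1-(12)]+2[1-(23)]$ for transpositions. The cases with vacancies or repeated sites are immediate.

For $j,l\sim i$, choose the common neighbor $w=j+l-i$. As $l$ varies, $w$ runs through all neighbors of $j$. The mean of $\Gamma_{yw}$ over $y,w\sim j$ is at most $\eta_j$. Denoting averages over $j,l\sim i$ by a bar, we obtain $\overline{1-\mathsf E\,\mathbf v_j\cdot\mathbf v_l}\le4\bar\eta$. It follows that $\overline{\mathsf E|\mathbf v_j-\mathbf v_l|^2}\le10\bar\eta$. Equation (5.3) now gives
$$1-\langle\mathbf F_i^2\rangle\le1-\mathsf E|\bar{\mathbf u}|^2=\overline{\mathsf E(1-\mathbf u_j^2)}+\tfrac12\overline{\mathsf E|\mathbf u_j-\mathbf u_l|^2}\le C\bar\eta ,$$
which is Eq. (5.2).

Next put $B_i=\sum_{j\sim i,\,j\in D}c_j$ and $\Sigma=\boldsymbol\sigma\cdot\mathbf F_i$, where $\boldsymbol\sigma$ acts on the spinor index. Addition of angular momenta gives $-1-\kappa\le\Sigma\le1$. We claim
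$$B_i^\dagger(1-\Sigma)B_i\le z(1-\mathbf F_i^2)+C(1+m_i).\tag{5.4}$$
By the remark after Eq. (2.2), the components of $B_i$ have norm $O(z^{1/2})$, and their commutators with $\mathbf F_i$ have norm $O(z^{-1/2})$. Up to $O(1)$, the left side of Eq. (5.4) is thus
$$\sum_{\alpha\alpha'}(1-\Sigma)_{\alpha\alpha'}\{B_{i\alpha}^\dagger,B_{i\alpha'}\}-\sum_{\alpha\alpha'}B_{i\alpha'}(1-\Sigma)_{\alpha\alpha'}B_{i\alpha}^\dagger .$$
In the first sum, the electrons contribute $\sum_j(n_j-\mathbf F_i\cdot\mathbf s_j)\le z(1-\mathbf F_i^2)$, and the holes contribute $O(m_i)$. The spinor transpose of $1-\Sigma$ is unitarily equivalent to $1+\Sigma\ge-\kappa$. So the second sum, with its sign, is at most $2z\kappa\le4$. This proves Eq. (5.4).

For a state $\psi$, define the spinor-valued vectors $\phi_i=1_{\{m_i\ge1\}}c_i\psi$ and $\phi_i'=B_ih_i\psi$. Then
$$-(2+\kappa)\langle K_D\rangle=\sum_{i\in D}\big[\langle\phi_i,(1+\kappa+\Sigma)\phi_i'\rangle+\langle\phi_i,(1-\Sigma)\phi_i'\rangle\big].$$
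Both operators in parentheses lie between $0$ and $3$. The first term is bounded by $\langle n_i1_{\{m_i\ge1\}}g_i\rangle^{1/2}\langle6zh_i\rangle^{1/2}$. By Eq. (2.9), its sum is at most $Cz^{-1/4}\langle X_D/J+zN_h\rangle$.

For the second term, let $z\tilde m_i$ count the paths $i\sim j\sim y$ with $j\in D$, $y\ne i$ and $y\notin A$. The operator $\tilde m_i$ commutes with $c_i$ and $B_i$. Moreover,
$$\sum_{i\in D}\tilde m_i\le\sum_{i\in D}m_i\le zN_h+|\partial D| .\tag{5.5}$$
Apply the Schwarz inequality with the diagonal weight $z^{-1/6}(m_i+\tilde m_i)$. Since $B_i$ raises $m_i$ by one, Eqs. (5.2) and (5.4) bound the second term by
$$Cz^{-1/6}\langle m_i+\tilde m_i\rangle+Cz^{1/6}\Big\langle h_i\,\frac{1+m_i+\sum_{j\sim i,\,j\in A}g_j}{1+m_i+\tilde m_i}\Big\rangle .\tag{5.6}$$

Equation (5.5) controls the first part. For the other part, distinguishing $m_j\le z^{1/3}$ from $m_j>z^{1/3}$ gives
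$$g_j\le z^{1/6}g_j/\sqrt{m_j}+3z^{-1/3}m_j .$$
We also have $\sum_{j\sim i,\,j\in A}m_j\le z(1+\tilde m_i)$, and each $j$ has at most $m_j$ neighboring holes. The second part of Eq. (5.6) therefore sums to at most
$$C\Big\langle z^{5/6}N_h+z^{1/3}\sum_{j\in A}\sqrt{m_j}\,g_j\Big\rangle .$$
Equation (2.9) completes the proof of Eq. (5.1).

## VI. ARBITRARY SPIN AND LARGE DIMENSION

We apply Sec. III with single sites as cells and nearest-neighbor adjacency. The set $A$ again denotes all electrons. Let $\nu_x$ be the fraction of occupied neighbors of $x$, and put
$$\varepsilon=\tfrac1{32},\qquad u_x=\min\{1,(\nu_x/\varepsilon-1)_+\},\qquad\vartheta_x=\tfrac\pi2u_x^2 .$$
Marked sites have $\nu_x>\varepsilon$, and unmarked sites have $\nu_x<2\varepsilon$.

For $j\notin D$, let $p_j$ count its neighbors in $D$, and set $w_j=\min\{1,16p_j/z\}$. Take $U=D\cup\{j\notin D:w_j>\xi\}$, with $\xi$ uniform on $(0,1)$. On average over $\xi$, we have $|U\setminus D|\le16|\partial D|/z$ and $|\partial U|\le17|\partial D|$. Define
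$$I=|\partial D|+|\partial(A\cap D)|+z|D\setminus A|,\qquad W=z\sum_{j\notin D}w_jn_j .$$

Every hole in $D$ has more than $\varepsilon z$ occupied neighbors. Hence $\varepsilon z|D\setminus A|\le|\partial(A\cap D)|+W$. Also $|\partial D|\le|\partial(A\cap D)|+z|D\setminus A|$. Together with Eq. (2.8), these give
$$I\le C\big(|\partial(A\cap D)|+W\big)\le C(X_D/J+W).\tag{6.1}$$

Consider first the exchange terms in $H^U+E_HN_U$. An electron in $U\setminus D$ is unmarked. Its bonds contribute at least $-Jz/16$, while it adds $E_H\ge Jz/4$. An electron $j\notin U$ has $w_j<1$, so its bonds to $D$ contribute at least $-Jp_j=-Jzw_j/16$. Averaged over $\xi$, the total is at least $X_D+JW/8$.

There are three kinds of hopping term. Those inside $D$ are bounded by Eq. (5.1). Group those in $\partial D$ around their ends in $D$, and use the second inequality in Eq. (2.4). Group the rest around an end in $U\setminus D$, and use the first inequality. The last two kinds contribute at least $-Cz^{-1/2}I$ on average.

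For $J\ge C_0d^{-1/6}$ with $C_0$ large, Eq. (6.1) absorbs all the hopping terms:
$$\mathbb E\langle H^U+E_HN_U\rangle_D\ge cJ\,\mathbb E(I+W).\tag{6.2}$$

We turn to the cost of the measurement. A site is influenced by at most $z^2$ bonds. Its angle changes only if $\varepsilon-1/z<\nu_x<\frac12$, and then
$$(\nabla_b\vartheta_x)^2\le Cz^{-2}(u_x^2+z^{-2})\le Cz^{-2}\big(\sqrt z\,\sin^2\vartheta_x+z^{-1/2}\big).\tag{6.3}$$
A site of $D$ with $\nu_x<\frac12$ is either a hole or an electron with more than $z/2$ empty neighbors. There are at most $2I/z$ such sites.

Since $Q_{bx}$ is independent of the mark at $x$, the factor $\sin^2\vartheta_x$ may be replaced by the indicator of that mark. A queried site that is marked belongs to $D_{m-1}$. At most $|\partial D_{m-1}|$ sites outside $D_{m-1}$ are adjacent to it. Equation (3.1) thus gives
$$\delta_m\le Cz^{-1/2}I_{m-1}\qquad(m\ge1).\tag{6.4}$$

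By Eqs. (2.4) and (2.8), $|e_V(\rho)|\le Jz\rho/2+\sqrt{2z}$. Equations (3.2), (6.2) and (6.4) now yield Eq. (3.3) with $\lambda=cJ$, provided $C_0$ is large and $\rho$ is below an absolute constant.

It remains to check Eq. (3.4). An unmarked electron has more than $z/2$ empty neighbors, so $|A\setminus D_0|\le2|\partial A|/z$. Equation (6.1) then gives $I_0\le C\,\mathbb E|\partial A|$. Since $\langle K+X\rangle\le0$, the left side of Eq. (3.4) is at most $-C\langle K\rangle/(Jz)$.

By Hoeffding's inequality, a fraction at most $e^{-E^2/8d}$ of the band lies below $-E$. Each orbital holds at most two electrons. Integrating this tail gives, for every $E>0$,
$$-\langle K\rangle/V\le E\rho+(8d/E)\,e^{-E^2/8d}.$$
Choose $E=c'Jz$ with a small absolute constant $c'$, and take $\rho=e^{-E^2/8d}$. For large $C_0$, this density is small enough and Eq. (3.4) holds. This proves *iii*).

For the exact threshold we must also exclude bound states in the dilute gas. Let $N'$ count the electrons that have another electron within graph distance two, and put $T=K+zN$. For large $d$ we claim
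$$T\ge\tfrac z5N'-o(V).\tag{6.5}$$
This is a lattice analogue of the nearest-neighbor bound of Dyson and Lenard [16].

The dispersion of $T$ is $E_k=2\sum_{a=1}^d(1-\cos k_a)$. For $1\le l\le l_0$, let $c_i^{\ge l}$ be the part of $c_i$ with $E_k\le z2^{-l}$, and let $\varphi_l$ be the fraction of such momenta. Put $c_i^{\ge0}=c_i$ and $c_i^{\ge l_0+1}=0$. Define
$$c_i^l=c_i^{\ge l}-c_i^{\ge l+1},\qquad N_l=\sum_i\|c_i^l\psi\|^2 .$$
For $l<l_0$ we have $N_l\le2^{l+1}\langle T\rangle/z$.

Splitting $c_i=c_i^0+c_i^{\ge1}$ gives
$$\langle N'\rangle\le2N_0+2\sum_y\sum_i\|c_{i+y}c_i^{\ge1}\psi\|^2,$$
where $y$ runs over at most $z^2$ displacements. All annihilators anticommute, so in each product of shells we may put the one of lower energy on the left. Equation (2.2) then bounds the square root of the sum over $i$ by
$$\sum_{l=1}^{l_0}\sqrt{2\varphi_l}\,\big(\sqrt{N_l}+\sqrt{N_{l-1}}\big)\le C\sqrt{\langle T\rangle/z}\sum_{l=1}^{l_0}\sqrt{2^l\varphi_l}+\sqrt{2\varphi_{l_0}V}.$$

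Hoeffding's inequality gives $\varphi_l\le e^{-d/8}$. In the limit $V\to\infty$, constraining six momentum components gives $\varphi_l\le(d2^{-l})^3$. The geometric mean of these bounds shows that the last sum is at most $Cd^{3/4}e^{-d/32}$. Thus, for large $d$,
$$\langle N'\rangle\le5\langle T\rangle/z+Cz^2\varphi_{l_0}V .$$
Letting $l_0\to\infty$ after $V\to\infty$ proves Eq. (6.5).

Now take $J=J_*$, with $d$ so large that Eq. (6.2) applies. Starting from $\varrho$, measure $D=D_0$ and *empty* the set $U$. Every remaining electron is unmarked, so it has fewer than $z/16$ occupied neighbors. The final state therefore has exchange energy at least $-zN'/8$. Equations (6.2) and (6.5) give
$$\langle H_*+zN\rangle_\varrho+\delta_0\ge c\,\mathbb E(I+W+zN')-o(V),\tag{6.6}$$
where $N'$ refers to the final state.

By Eqs. (3.1) and (6.3), $\delta_0\le Cz^{-1/2}\mathbb E(I+S)$, where $S$ counts the sites $x\notin D$ with $\nu_x\ge\varepsilon/2$. Each such site has at least $\varepsilon z/4\ge2$ occupied neighbors outside $U$, or at least that many inside $U$. Hence
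$$\tfrac14\varepsilon zS\le zN'+|\partial D|+z|A\cap(U\setminus D)| .$$
The last term has mean $W$. For large $d$, the cost $\delta_0$ is therefore absorbed by the right side of Eq. (6.6). This proves Eq. (2.10) and completes *i*).

## VII. DISCUSSION AND CONCLUSIONS

The low-density end of the phase boundary of Ref. [6] survives both the interaction and the quantum spin fluctuations. For all sufficiently large finite $q$, its endpoint is obtained exactly by replacing the Néel energy with the Heisenberg energy. In high dimension the same formula holds for the spin-$\frac12$ model. Together with Eq. (1.2), it establishes the phase separation predicted in Ref. [7] without restricting the competing states.

Some restriction in *i*) is to be expected. For $q=\frac12$ on the square lattice, two electrons bind when $J>2t$, and the antiferromagnet is found numerically to evaporate into pairs [1,5].

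We have not proved the whole phase diagram of Ref. [6]. On the square lattice the argument does not reach small or intermediate $J/t$, and it does not determine the spin polarization of the gas. The constants $q_0$, $d_0$ and $C_0$ have not been evaluated. The exponent $\frac16$ comes from the estimates of Sec. V and is probably not optimal. A Maxwell construction with a free gas suggests that Eq. (1.2) should extend to $J$ of order $t\,d^{-1/2}$.

## References

[1] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[2] M. Marder, N. Papanicolaou and G. C. Psaltakis, Phys. Rev. B **41**, 6920 (1990).

[3] W. O. Putikka, M. U. Luchini and T. M. Rice, Phys. Rev. Lett. **68**, 538 (1992).

[4] C. S. Hellberg and E. Manousakis, Phys. Rev. Lett. **78**, 4609 (1997).

[5] C. S. Hellberg and E. Manousakis, *Two-dimensional t-J model at low electron density*, arXiv:cond-mat/9411042.

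[6] A. Angelucci and S. Sorella, *Phase separation in the large-spin t-J model*, arXiv:cond-mat/9301030.

[7] E. W. Carlson, S. A. Kivelson, Z. Nussinov and V. J. Emery, *Doped antiferromagnets in high dimension*, arXiv:cond-mat/9709112.

[8] F. Becca, L. Capriotti, S. Sorella and A. Parola, Phys. Rev. B **62**, 15277 (2000).

[9] J. K. Freericks, E. H. Lieb and D. Ueltschi, *Segregation in the Falicov-Kimball model*, arXiv:math-ph/0107003.

[10] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[11] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[12] R. Kotecký and B. Lees, *Staggered long-range order for diluted quantum spin models*, arXiv:1605.06279.

[13] R. O'Donnell and R. A. Servedio, SIAM J. Comput. **37**, 827 (2007); V. Dewan and S. Muirhead, Probab. Theory Relat. Fields **185**, 41 (2023).

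[14] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[15] M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).

[16] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).
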